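\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}[1]{\widehat{F}(#1)}
\newcommand{\IS}{\operatorname{IS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\setof}[2]{\{#1 : #2\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\bf The exact number of free Boolean algebras\\[1mm]
over unions of two well orderings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
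\end{center}

\begin{abstract}
\noindent
A Boolean algebra is {\it nearly ordinal} if it is free over a poset covered by two well ordered chains. Bonnet, Faouzi and Kubi\'s constructed $2^\kappa$ such algebras of each uncountable size $\kappa$, all of one particular Cantor--Bendixson rank.

We find the number of nearly ordinal algebras of every rank. It is $\aleph_0$ in each rank below $\omega_1+\omega$, and $2^{|\tau|}$ in rank $\omega_1+\tau$ for infinite $\tau$. The same values hold for free algebras over arbitrary well quasi-orderings.

We also find the number of nearly ordinal algebras whose two chains have order types at most $\alpha$ and $\beta$. Dually, this counts the topological types of closed sublattices of $(\alpha+1)\times(\beta+1)$. Finally, we show that nearly ordinal algebras are better quasi-ordered by the retract relation, so no infinite family of them is pairwise non-embeddable.
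\end{abstract}

\begin{footnotesize}
\noindent{\bf Keywords:} Poset algebras, Superatomic Boolean algebras, Cantor--Bendixson rank, Well and better quasi-orderings.

\noindent{\bf Mathematics Subject Classification.}
{\bf Primary:} 06E05, 06A06. {\bf Secondary:} 03G05, 06A07, 54G12.
\end{footnotesize}

\tableofcontents

\section{Introduction}

An algebra generated by a single well ordered chain is determined by the Cantor--Bendixson rank of its Stone space and the number of points of that rank. Each rank therefore carries only countably many such algebras. With two chains the picture changes. Let $\F P$ be the free Boolean algebra over a poset $P$ (see \cite{ABKR,ABK}), and call it {\it nearly ordinal} if $P$ is the union of two well ordered chains. In answer to a question of Pouzet about well quasi-ordered posets, Bonnet, Faouzi and Kubi\'s \cite[Theorem 3.1]{BFK} found $2^\kappa$ nearly ordinal algebras of each uncountable size $\kappa$. Their examples all have one rank $r(\kappa)$. The ordinal $r(\aleph_1)$ lies beyond the first $\omega_1$ many $\varepsilon$-numbers of cofinality $\omega_1$, while $r(\kappa)=\kappa\cdot2$ for strong limit $\kappa$ and $r(\kappa)=\kappa$ otherwise.

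We compute the number of nearly ordinal algebras of an arbitrary rank $\rho$ (Theorem~\ref{thm-rank}). It equals
$$
\begin{cases}
\aleph_0 & \text{if } \rho<\omega_1+\omega,\\
2^{\aleph_0} & \text{if } \omega_1+\omega\le\rho<\omega_1\cdot2,\\
2^{|\rho|} & \text{if } \omega_1\cdot 2\le\rho.
\end{cases}
$$
In particular, the theorem of \cite{BFK} holds, with all its additional clauses, when $r(\kappa)$ is replaced by any $\rho$ with $\max(\kappa,\omega_1\cdot2)\le\rho<\kappa^+$. Our upper bounds are proved for all well quasi-ordered posets, so the formula is also valid in the setting of Pouzet's question.

One can bound the two chains instead of the rank. By \cite[\S5]{BFK}, two chains of order type at most $\omega_1$ give only $\aleph_1$ algebras. We compute the corresponding number for all bounds $\beta\le\alpha$ with $\alpha$ uncountable (Theorem~\ref{thm-types}). For $\alpha=\beta$ it is $\aleph_1$ below $\omega_1\cdot\omega^2$, then $2^{\aleph_0}$ below $\omega_1^2$, and $2^{|\alpha|}$ from $\omega_1^2$ on. Lastly, one may ask whether the $2^\kappa$ algebras can be chosen pairwise non-embeddable. We show that not even infinitely many can (Theorem~\ref{thm-bqo}).

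Several tools come from earlier work. Coding a set of ordinals by the ranks of recognizable points is a familiar device; compare \cite[\S4]{BFK}. Our stable spaces are a version of the pseudo-indecomposable spaces of Hanf \cite{H} and Pierce \cite{P}, and Lemma~\ref{lem-stable}(c) adapts the back-and-forth argument of that theory. The case division in Lemma~\ref{lem-local} follows the one used in \cite[\S5]{BFK} for $(\omega_1+1)^2$. Section~\ref{sec-bqo} follows the pattern of Simpson's proof \cite{S} of Laver's theorem \cite{L} on scattered chains.

\section{Notation and basic facts}\label{sec-basic}

A {\it space} is a nonempty scattered compact Hausdorff space. Spaces are counted up to homeomorphism, written $\cong$, and $\oplus$ is the topological sum. We write ${\rm D}^\xi(X)$ for the Cantor--Bendixson derivatives of $X$, $\rk(x)$ for the rank of a point, and $\rk(X)$ for the largest rank of a point of $X$. If only one point has this rank, then $X$ is {\it unitary} and that point is its {\it end-point}. Two unitary spaces are {\it almost homeomorphic} if their end-points have homeomorphic clopen neighborhoods.

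We use the following standard facts freely. An infinite space has as many clopen sets as points, and adding or deleting an isolated point does not change it. Passing to a closed subspace or a continuous image does not raise the rank. The rank of a point in a product is the natural sum of the ranks of its coordinates. A countable space is an {\it ordinal space}, that is, homeomorphic to a successor ordinal \cite{MS}.

A {\it rectangle} is a space $R(\sigma,\nu)=[1,\omega^\sigma]\times[1,\omega^\nu]$. It is unitary, and its end-point is called its {\it corner}. The Tikhonov plank $\TP\cong R(\omega_1,1)$ is not hereditarily normal, so it embeds in no ordinal space.

Let $\IS(P)$ be the set of initial segments of a poset $P$, with the topology induced by $2^P$. Complementation identifies it with the space of final segments, so $\F P$ is the clopen algebra of $\IS(P)$; see \cite[\S2]{ABKR}. We write $\dn s$ and $\up s$ for the initial and final segments generated by $s$, and $\uplus$ for the incomparable sum of posets. Thus $\IS(P\uplus Q)\cong\IS(P)\times\IS(Q)$. A poset is a {\it wqo} if it is well founded and has no infinite antichain. We call $\IS(P)$ a {\it wqo space} if $P$ is a wqo, and a {\it nearly ordinal space} if $P$ is the union of two well ordered chains.

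Let $P$ be a wqo and $I\in\IS(P)$. Since $P\setminus I$ has finitely many minimal elements, the sets
$$\setof{J\in\IS(P)}{\dn s\subseteq J\subseteq I},\qquad s\subseteq I\text{ finite},$$
form a clopen base at $I$. The displayed set is homeomorphic to $\IS(I\setminus\dn s)$, and we call $I\setminus\dn s$ a {\it tail} of $I$. As $\IS(P)$ is well founded under inclusion, it is scattered. The point $I$ has countable character exactly when $I$ has a countable cofinal subset. Recall also that $I$ is the union of its finitely many maximal {\it ideals}, an ideal being a nonempty directed initial segment. By the relation $\kappa\to(\kappa,\omega)^2$ of \cite{DM}, a wqo of infinite cardinality $\kappa$ contains a chain of type $\kappa$.

\begin{lemma}\label{lem-size}
If $Z$ is an uncountable closed subspace of a wqo space, then $|Z|\le\rk(Z)<|Z|^+$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\IS(P)$ and $\kappa=|Z|$. The sets $\setof{J\in Z}{p\notin J}$, for $p\in P$, generate the clopen algebra of $Z$, so there are $\kappa$ of them. They increase with $p$, hence form a wqo under inclusion and contain a chain of type $\kappa$. Therefore $Z$ maps continuously onto $\kappa+1$, which has rank $\kappa$. The other inequality is clear.
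\end{proof}

For an ordinal $\lambda$, let $\lambda^\circ$ be the set of non-limit ordinals $\le\lambda$, including $0$. A space $X$ is a {\it $\lambda$-sum} with {\it blocks} $\seq{B_\xi:\xi\in\lambda^\circ}$ if there is a continuous surjection $\pi\colon X\to\lambda+1$ whose fiber over $\xi\in\lambda^\circ$ is $B_\xi$ and whose other fibers are singletons. The blocks are clopen. For finite $\lambda$ we get finite topological sums, and for $\lambda=\omega$ the one-point compactification of $\bigoplus_nB_n$. Compactness gives the following principle.
\begin{itemize}
\item[$(\star)$] Let $\pi\colon X\to T$ be a continuous map of spaces and let $f\colon Y\to X$ be a function with $\pi\circ f$ continuous. Then $f$ is continuous at each $y$ such that $f(y)$ is alone in its $\pi$-fiber.
\end{itemize}
By $(\star)$, a $\lambda$-sum is determined by its blocks. In particular, an $\omega_1$-sum of countable spaces is homeomorphic to $\omega_1+1$, since we may replace the blocks by consecutive intervals of ordinals.

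If $P=\sum_{\xi<\lambda}P_\xi$ is a lexicographic sum of nonempty wqos, then $\IS(P)$ is the $\lambda$-sum with $B_0=\{\emptyset\}$ and $B_{\xi+1}=\IS(P_\xi)\setminus\{\emptyset\}$. Since $\emptyset$ is isolated, it follows that nearly ordinal spaces are closed under finite sums and $\omega$-sums.

\section{The number of nearly ordinal algebras of a given rank}

The statement of the main result involves a sequence of integers, which we define first. Let $\cT_{-1}=\emptyset$ and $\cT_0=\{r_0\}$. The finite poset $\cT_{n+1}$ is obtained from $\cT_n$ by adding new maximal elements. One of them, $r_{n+1}$, has predecessors $r_0,\dots,r_n$. There is one further element for each initial segment $\cD$ of $\cT_n$ not contained in $\cT_{n-1}$, and its set of predecessors is $\cD$. Put $t_n=|\cT_n\setminus\cT_{n-1}|$. The sequence $t_n$ begins with $1,2,4,20$.

\begin{theorem}\label{thm-rank}
Let $\cK$ be either the class of nearly ordinal spaces or the class of wqo spaces. Let $h(\rho)$ be the number of members of $\cK$ of rank $\rho$ up to homeomorphism, and let $a(\rho)$ be the number of unitary members of rank $\rho$ up to almost homeomorphism.
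\begin{enumerate}
\item[\rm(1)] If $\rho<\omega_1$, then $h(\rho)=\aleph_0$ and $a(\rho)=1$.
\item[\rm(2)] If $\rho=\omega_1+n$ with $n<\omega$, then $h(\rho)=\aleph_0$ and $a(\rho)=t_n$.
\item[\rm(3)] If $\rho=\omega_1+\tau$ with $\tau\ge\omega$, then $h(\rho)=a(\rho)=2^{|\tau|}$. This number is attained by unitary nearly ordinal spaces of cardinality $|\rho|$ in which each neighborhood of the end-point contains a copy of $\TP$.
\end{enumerate}
Moreover, every wqo space of rank less than $\omega_1\cdot2$ is nearly ordinal.
\end{theorem}

We begin with the construction behind the lower bound. Call a point {\it ordinal} if one of its clopen neighborhoods is an ordinal space. Call a point {\it marked} if its rank is a successor $\nu+1$ and it is not in the closure of the set of ordinal points of rank $\nu$. The ordinal points form an open set, so none of them is marked. A {\it marker} is an isolated point of the set of marked points. These notions are local and are preserved by homeomorphisms.

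For $\sigma\ge\omega_1$ we define a poset $M_\sigma$ covered by two chains. The first is $C=\sum_{n<\omega}C_n$, where each $C_n$ has type $\omega^\sigma$. The second is $q_0<q_1<\cdots$. The only relations between the chains are $q_m<c$ for $c\in C_n$ and $m\le n$.

\begin{lemma}\label{lem-marker}
Let $P=\sum_{\xi<\lambda}P_\xi$, where each $P_\xi$ is a singleton or one of the posets $M_\sigma$.
\begin{enumerate}
\item[\rm(a)] A block $\IS(M_\sigma)\setminus\{\emptyset\}$ is unitary of rank $\sigma+2$. The markers of $\IS(P)$ are exactly the end-points of these blocks.
\item[\rm(b)] Suppose that $\lambda$ is a limit ordinal and that replacing each summand $M_\sigma$ by the chain $\omega^{\sigma+2}$ turns $P$ into $\omega^\rho$. Then $\IS(P)$ is unitary of rank $\rho$, with end-point $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The initial segments of $M_\sigma$ that miss $C$ form a clopen copy of $\omega+1$. Those that meet $C_n$ and miss $C_{n+1}$ form a clopen copy of $[1,\omega^\sigma]\times[n+1,\omega]\cong R(\sigma,1)$. The only other initial segment is $M_\sigma$. So $\IS(M_\sigma)$ is unitary of rank $\sigma+2$, and its points of rank $\sigma+1$ are the corners of these rectangles. Every neighborhood of such a corner contains $\TP$. Hence the end-point is marked.

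No other point of $\IS(M_\sigma)$ is marked. Indeed, in $R(\sigma,1)$ the points $\seq{x,m}$ with $m<\omega$ are ordinal, have rank $\rk(x)$, and converge to $\seq{x,\omega}$, whose rank is $\rk(x)+1$.

A point of $\IS(P)$ outside the blocks $\IS(M_\sigma)\setminus\{\emptyset\}$ is either a limit of their end-points or has a neighborhood missing all these blocks. In the second case it is ordinal. In neither case is it a marker.

(b) The spaces $\IS(P)$ and $\omega^\rho+1$ are $\lambda$-sums whose corresponding blocks have equal ranks. By induction on $\xi$, their $\xi$-th derivatives have the same projection to $\lambda+1$. For $\xi=\rho$ this projection is $\{\lambda\}$.
\end{proof}

We turn to the upper bounds. A unitary space $U$ is {\it stable} if every clopen neighborhood of its end-point is homeomorphic to $U$. A point {\it has type} $U$ if $U$ is stable and the point is the end-point of a clopen copy of $U$. A point has at most one type. For stable $U,V$ we write $V\prec U$ if some point of $U$ other than the end-point has type $V$. This is a strict partial order, and sets of types are always ordered by it. We say that $X$ {\it absorbs} $Y$ if $X\oplus Y\cong X$. Absorption is transitive. If $V\prec U$ then $U$ absorbs $V$, since deleting a clopen copy of $V$ that misses the end-point leaves a copy of $U$.

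\begin{lemma}\label{lem-stable}
\begin{enumerate}
\item[\rm(a)] If every point of $X$ has a type, then $X$ is a finite sum of types of its points.
\item[\rm(b)] Rectangles are stable. The predecessors of $R(\sigma,\nu)$ are the rectangles $R(\sigma',\nu')$ with $\seq{\sigma',\nu'}<\seq{\sigma,\nu}$ in the product order.
\item[\rm(c)] Let $x$ be a non-isolated point of countable character. Suppose that all other points of some neighborhood of $x$ have types in a wqo set $\cQ$. Let $\cD$ be the set of types occurring in every punctured neighborhood of $x$. Then $\cD$ is an initial segment of $\cQ$, and $x$ has a type $[\cD]$ which depends only on $\cD$. The set of predecessors of $[\cD]$ is $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Delete disjoint stable neighborhoods of the finitely many points of largest rank, and use induction on the rank.

(b) If $\sigma'<\sigma$ then $[1,\omega^\sigma]$ absorbs $[1,\omega^{\sigma'}]$. Applying this to one factor at a time, we see that $R(\sigma,\nu)$ absorbs all the rectangles $R(\sigma',\nu')$ in the statement. Each point of $R(\sigma,\nu)$ other than the corner is itself the corner of arbitrarily small clopen copies of one of these rectangles. As in (a), a clopen set missing the corner is thus a finite sum of them. A clopen neighborhood of the corner is the sum of such a set and a copy of $R(\sigma,\nu)$. Both assertions follow.

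(c) For a small clopen neighborhood $W$ of $x$, the types occurring in $W\setminus\{x\}$ form an initial segment of $\cQ$. Since $\IS(\cQ)$ is well founded, this segment equals $\cD$ for all sufficiently small $W$. Fix such a $W$. Every type in $\cD$ accumulates at $x$, so $W$ is unitary with end-point $x$.

Let $x'\in W'$ be a second such pair with the same $\cD$, possibly in another space. Consider a homeomorphism between compact open subsets of $W\setminus\{x\}$ and $W'\setminus\{x'\}$. Let $K\subseteq W\setminus\{x\}$ be compact, open and disjoint from its domain. By (a), $K$ is a finite sum of members of $\cD$. These have pairwise disjoint clopen copies in $W'\setminus\{x'\}$ outside the range, so the homeomorphism extends to $K$. The same holds with the two sides exchanged. Both punctured neighborhoods are countable unions of compact open sets, so going back and forth yields a homeomorphism between them. It extends to the one-point compactifications $W$ and $W'$. Thus $W$ is stable and depends only on $\cD$.
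\end{proof}

\begin{lemma}\label{lem-generate}
Let $\cQ$ be a set of types. Let $\cQ^*$ be the smallest class that contains $\cQ$ and the one-point space and is closed under finite sums and $\omega$-sums. If every point of $X$ of uncountable character has a type in $\cQ$, then $X\in\cQ^*$. If $|\cQ|\le2^{\aleph_0}$, then $|\cQ^*|\le2^{\aleph_0}$.
\end{lemma}

\begin{proof}
The hypothesis passes to clopen subsets, and we use induction on $\rk(X)$. Each point of largest rank has arbitrarily small clopen neighborhoods that are singletons, members of $\cQ$, or $\omega$-sums of clopen sets of smaller rank. Choose these neighborhoods pairwise disjoint. What remains of $X$ is empty or has smaller rank. For the last assertion, note that $\cQ^*$ is reached in $\omega_1$ steps, each preserving the bound $2^{\aleph_0}$.
\end{proof}

The next lemma explains why arbitrary wqos give nothing new below rank $\omega_1\cdot2$.

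\begin{lemma}\label{lem-long}
Let $P$ be a wqo with $\rk(\IS(P))<\omega_1\cdot2$. Then every point of $\IS(P)$ of uncountable character has type $R(\omega_1,\nu)$ for some $\nu<\omega_1$.
\end{lemma}

\begin{proof}
Call an initial segment {\it long} if it has no countable cofinal subset. By Lemma~\ref{lem-size}, a point of countable rank has a countable neighborhood. So all long segments lie in ${\rm D}^{\omega_1}(\IS(P))$. This closed set is countable, again by Lemma~\ref{lem-size}. Hence there are only countably many long segments.

For a long ideal $L$, put
$$E(L)=\setof{p\in P\setminus L}{p\text{ is not an upper bound of }L}.$$
We claim that $E(L)$ is countable. If $p\in E(L)$, then $L\setminus\dn p$ is cofinal in $L$, because $L$ is directed. So every cofinal subset of $L\cup\dn p$ contains a cofinal subset of $L$, and $L\cup\dn p$ is long. Different elements $p$ give different segments, which proves the claim.

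Now let $I$ be long, and choose a maximal ideal $L$ of $I$ that is long. By maximality $I\setminus L\subseteq E(L)$, so $I\setminus L$ is countable.

Let $\mathcal L$ be the countable family of long ideals properly contained in $L$. For $L'\in\mathcal L$ the set $L\setminus L'$ is cofinal in $L$, hence uncountable, hence contains an upper bound of $L'$. Choose one such bound for each $L'$. Together with $L\setminus\bigcup\mathcal L$ they form a cofinal subset of $L$. Therefore $L\setminus\bigcup\mathcal L$ is uncountable, and we can pick in it an element $p$ outside all the sets $E(L')$, $L'\in\mathcal L$. Then $p$ bounds every member of $\mathcal L$.

The set $S=L\setminus\dn p$ is cofinal in $L$, so it is uncountable. Every proper initial segment of $S$ is countable. Otherwise it would contain a chain of type $\omega_1$, and this chain would generate a member of $\mathcal L$ not bounded by $p$. In particular $S\setminus\up s$ is countable for $s\in S$, so countable subsets of $S$ are bounded in $S$. Also $S\cap\dn q$ is a proper initial segment of $S$ for each $q\in I\setminus L$. Increasing $p$ within $L$, we may therefore assume that all these countably many sets $S\cap\dn q$ are empty. Then
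$$I\setminus\dn p=S\uplus(I\setminus L).$$

Choose a strictly increasing continuous sequence $\seq{S_\xi:\xi<\omega_1}$ of countable initial segments of $S$ such that $S\setminus\up s\subseteq S_{\xi+1}$ for $s\in S_\xi$. Its union is an uncountable initial segment, so it equals $S$. For limit $\delta$, every element of $S_\delta$ lies below every element of $S\setminus S_\delta$. Hence $S$ is a lexicographic sum of $\omega_1$ countable posets, and $\IS(S)\cong\omega_1+1$ with $S$ corresponding to $\omega_1$. So $I$ has a clopen neighborhood $(\omega_1+1)\times\IS(I\setminus L)$, in which its first coordinate is $\omega_1$. The second factor is countable, hence an ordinal space, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
By Lemmas~\ref{lem-generate} and~\ref{lem-long}, every wqo space of rank less than $\omega_1\cdot2$ belongs to $\setof{R(\omega_1,\nu)}{\nu<\omega_1}^*$. This class consists of nearly ordinal spaces, which proves the final assertion.

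\medskip\noindent
(1) A wqo space of countable rank is countable by Lemma~\ref{lem-size}. So it is an ordinal space, determined by its rank and the number of points of that rank.

\medskip\noindent
(2) Consider the points of wqo spaces of rank less than $\omega_1+\omega$. Those of countable rank have the types $R(\sigma,0)$, $\sigma<\omega_1$. These form a chain lying below all uncountable types that occur. We show by induction on $n$ that all points of rank at most $\omega_1+n$ have types, and that the uncountable types among them form a copy of $\cT_n$. In this copy $r_k=R(\omega_1,k)$, and $\cT_k\setminus\cT_{k-1}$ consists of the types of rank $\omega_1+k$.

A point of rank $\omega_1$ has uncountable character, because an $\omega$-sum of spaces of countable rank has countable rank. By Lemma~\ref{lem-long} its type is $r_0$. Now let $x$ have rank $\omega_1+n+1$. If its character is uncountable, its type is $r_{n+1}$, whose uncountable predecessors are $r_0,\dots,r_n$. Otherwise Lemma~\ref{lem-stable}(c) applies, since the types of smaller rank form the wqo $\omega_1+\cT_n$. So $x$ has type $[\cD]$, where $\cD$ is an initial segment of $\omega_1+\cT_n$ containing a type of rank $\omega_1+n$.

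Every such $\cD$ occurs. Take the $\omega$-sum of the uncountable members of $\cD$, each repeated infinitely often. The blocks are wqo spaces of rank below $\omega_1\cdot 2$, so they and their sum are nearly ordinal. The types $[\cD]$ differ from one another in their predecessors, and from $r_{n+1}$ in the character of the end-point. This completes the induction and gives $a(\omega_1+n)=t_n$.

By Lemma~\ref{lem-stable}(a), a wqo space of rank $\omega_1+n$ is a finite sum of types. The countable summands are absorbed by an uncountable one, so the space is a finite sum of members of $\cT_n$. Hence $h(\omega_1+n)\le\aleph_0$. Finite sums of copies of $r_n$ give equality.

\medskip\noindent
(3) For countable $\tau$, the bound $h(\rho)\le2^{\aleph_0}$ follows from the first paragraph and Lemma~\ref{lem-generate}. For uncountable $\tau$, if $\IS(P)$ has rank $\rho$ then $|P|\le|\IS(P)|=|\rho|=|\tau|$ by Lemma~\ref{lem-size}. In both cases $a(\rho)\le h(\rho)\le2^{|\tau|}$.

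The set $\setof{\sigma\ge\omega_1}{\sigma+2<\rho}$ has cardinality $|\tau|$. For a nonempty subset $A$ of it, consider the intervals
$$\bigl[\,\omega^\nu\cdot k+\omega^{\sigma+1},\ \omega^\nu\cdot k+\omega^{\sigma+2}\bigr),
\qquad \sigma\in A,\quad \sigma+2\le\nu<\rho,\quad 1\le k<\omega .$$
They are pairwise disjoint bounded intervals of $\omega^\rho$, and the displayed one has order type $\omega^{\sigma+2}$. For each $\sigma\in A$, the intervals belonging to $\sigma$ occur cofinally in $\omega^\rho$. Let $P_A$ be obtained from the chain $\omega^\rho$ by substituting the corresponding $M_\sigma$ for each interval, and put $X_A=\IS(P_A)$.

By Lemma~\ref{lem-marker}, $X_A$ is a unitary nearly ordinal space of rank $\rho$, and its cardinality is $|\rho|$. Every clopen neighborhood of its end-point contains a block $\IS(M_\sigma)\setminus\{\emptyset\}$ for each $\sigma\in A$. So the neighborhood contains $\TP$, and the set of ranks of its markers is exactly $\setof{\sigma+2}{\sigma\in A}$. Hence $X_A$ and $X_{A'}$ are not almost homeomorphic for $A\ne A'$.
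\end{proof}

Together with Lemma~\ref{lem-size}, the theorem identifies all possible values of $r(\kappa)$.

\begin{corollary}
Let $\kappa$ be an uncountable cardinal. There are $2^\kappa$ pairwise non-isomorphic nearly ordinal algebras of size $\kappa$ and rank $\rho$ if and only if $\rho_\kappa\le\rho<\kappa^+$. Here $\rho_\kappa=\kappa$ for $\kappa>\aleph_1$, while $\rho_{\aleph_1}=\omega_1\cdot2$ if $2^{\aleph_0}<2^{\aleph_1}$ and $\rho_{\aleph_1}=\omega_1+\omega$ otherwise.
\end{corollary}

\section{Closed sublattices of $\bm{(\alpha+1)\times(\beta+1)}$}

Let $N(\alpha,\beta)$ be the number of isomorphism types of algebras $\F P$, where $P=P_0\cup P_1$ and $P_0,P_1$ are well ordered chains of types at most $\alpha$ and $\beta$. By the duality between posets and compact zero-dimensional distributive lattices \cite[\S2]{ABKR}, this is also the number of topological types of nonempty closed sublattices of $(\alpha+1)\times(\beta+1)$.

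We may take the chains disjoint. The {\it coordinates} of $I\in\IS(P)$ are the order types of $I\cap P_0$ and $I\cap P_1$. They embed $\IS(P)$ into $(\alpha+1)\times(\beta+1)$. Call $I$ {\it singular} if both sets $I\cap P_i$ are nonempty and have no upper bound in $I$, and at least one of them is cofinal in $I$.

To describe singular points we need a second kind of sum. Put $\triangle_\lambda=\setof{\seq{i,j}}{j\le i\le\lambda}$. Let $u\colon U\to\lambda+1$ and $v\colon V\to\lambda+1$ be $\lambda$-sums of ordinal spaces $U_\xi$ and $V_\xi$. A space $X$ is a {\it triangular $\lambda$-sum} of the triples $\seq{U_\xi,V_\xi,B_\xi}$, $\xi\in\lambda^\circ$, if there is a continuous surjection $\pi\colon X\to\triangle_\lambda$ with the following properties.
\begin{itemize}
\item The part of $X$ over $\setof{\seq{i,j}}{j<i}$ is the subspace $\setof{\seq{x,y}}{v(y)<u(x)}$ of $U\times V$, and there $\pi=u\times v$.
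\item The fiber over $\seq{\xi,\xi}$ is $B_\xi$ if $\xi\in\lambda^\circ$, and is a singleton otherwise.
\end{itemize}
The sets $B_\xi$ are clopen and are again called the {\it blocks}.

\begin{lemma}\label{lem-local}
Let $P=P_0\cup P_1$ be as above and let $I\in\IS(P)$.
\begin{enumerate}
\item[\rm(a)] If $I$ is not singular, then its type is a rectangle.
\item[\rm(b)] At most two singular points have a given first coordinate, and at most two have a given second coordinate.
\item[\rm(c)] If $I$ is singular, then its coordinates are limit ordinals of the same cofinality $\lambda$. For every sufficiently small tail $Q$ of $I$, the space $\IS(Q)$ is a $\lambda$-sum or a triangular $\lambda$-sum, in which $I$ corresponds to the point over $\lambda$ or over $\seq{\lambda,\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tail $Q$ of $I$ write $Q_i=Q\cap P_i$. If $I\cap P_i$ is not cofinal in $I$, then some $q\in I\cap P_{1-i}$ lies below no element of $I\cap P_i$. Deleting $\dn q$, we obtain:
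\begin{itemize}
\item[$(\dagger)$] If $I\cap P_i$ is not cofinal in $I$, then in all sufficiently small tails no element of $Q_{1-i}$ lies below an element of $Q_i$.
\end{itemize}

(a) If some $I\cap P_i$ is empty or bounded in $I$, then $I$ has a tail which is a chain. Otherwise neither set is cofinal, and $(\dagger)$ gives a tail $Q_0\uplus Q_1$. In both cases $I$ has a clopen neighborhood which is a product of two ordinal spaces.

(b) Let $I$ be singular with $I\cap P_1$ cofinal. Then $I=\dn(I\cap P_1)$, and $I\cap P_1$ is the set of elements of $P_1$ that are not upper bounds of $I\cap P_0$. So either coordinate determines $I$. The same holds when $I\cap P_0$ is cofinal.

(c) Assume, by symmetry, that $I\cap P_1$ is cofinal. Neither $I\cap P_i$ has a largest element. Sending each element of $I\cap P_0$ to the least element of $I\cap P_1$ above it gives a monotone map with cofinal range. So the coordinates have a common cofinality $\lambda$.

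Fix a tail $Q$ small enough for $(\dagger)$, and work inside $Q$. We construct a continuous sequence $\seq{I_\xi:\xi\le\lambda}$ of initial segments, with $I_0=\emptyset$ and $I_\lambda=Q$, whose coordinates $a_\xi,b_\xi$ are both strictly increasing. Take $I_{\xi+1}=\dn q_\xi$, where $\seq{q_\xi:\xi<\lambda}$ is a sufficiently fast increasing cofinal sequence in $Q_1$. This is possible because, by regularity of $\lambda$, each $I_\xi$ with $\xi<\lambda$ is bounded in $Q$ and so contains neither $Q_0$ nor $Q_1$.

\smallskip\noindent
{\bf Case 1.} $I\cap P_0$ is also cofinal in $I$.

We can then require that $I_{\xi+1}$ contain an upper bound of $I_\xi$ from each chain. Thus every element outside $I_{\xi+1}$ bounds $I_\xi$. The map $\pi(J)=\min\setof{\xi}{J\subseteq I_\xi}$ is a continuous surjection of $\IS(Q)$ onto $\lambda+1$. If $\pi(J)=\delta$ is a limit ordinal, then for each $\xi<\delta$ we have $J\not\subseteq I_{\xi+1}$, hence $I_\xi\subseteq J$. So $J=I_\delta$, and $\IS(Q)$ is a $\lambda$-sum.

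\smallskip\noindent
{\bf Case 2.} $I\cap P_0$ is not cofinal in $I$.

The maps $u(x)=\min\setof{\xi}{x\le a_\xi}$ and $v(y)=\min\setof{\xi}{y\le b_\xi}$ present $a_\lambda+1$ and $b_\lambda+1$ as $\lambda$-sums of ordinal spaces. Define a continuous map $\pi\colon\IS(Q)\to\triangle_\lambda$ in coordinates by
$$\pi(x,y)=\seq{\max(u(x),v(y)),\,v(y)}.$$
Every pair with $v(y)<u(x)$ belongs to $\IS(Q)$. Indeed, by $(\dagger)$ no element of $Q_1$ lies below an element of $Q_0$. An element of $Q_0$ below one of the first $y$ elements of $Q_1$ lies in $I_{v(y)}$, so it is among the first $a_{v(y)}<x$ elements of $Q_0$.

The fiber over $\seq{\xi,\xi}$ contains $I_\xi$. For limit $\delta$, a point of the fiber over $\seq{\delta,\delta}$ has $y=b_\delta$ and $x\le a_\delta$. It equals $I_\delta$, because $I_\delta$ is generated by $I_\delta\cap Q_1$. So $\IS(Q)$ is a triangular $\lambda$-sum.
\end{proof}

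Write $\triangle=\triangle_{\omega_1}$. We shall use \cite[Theorem 5.3]{BFK}: an uncountable closed sublattice of $(\omega_1+1)^2$ is homeomorphic to $\triangle$ or to $(\omega_1+1)\times(\gamma+1)$ for some $\gamma\le\omega_1$.

\begin{lemma}\label{lem-triangle}
If $I$ has a tail whose two chains have order types at most $\omega_1$, then $I$ has a type, which is $\triangle$ or a rectangle $R(\sigma,\nu)$ with $\sigma,\nu\le\omega_1$.
\end{lemma}

\begin{proof}
By the quoted theorem it suffices to consider points of $\triangle$. A point $\seq{x,y}$ with $x<\omega_1$ has a countable neighborhood, and $\seq{\omega_1,y}$ has type $R(\omega_1,\rk(y))$ for $y<\omega_1$. It remains to see that $\triangle$ is stable.

For $\gamma<\omega_1$ the clopen set $\triangle\cap(\gamma,\omega_1]^2$ is a copy of $\triangle$, so $\triangle$ absorbs its complement. Given $\nu<\omega_1$, this complement contains a clopen copy of $R(\omega_1,\nu+1)$ once $\gamma$ is large enough. Hence $\triangle$ absorbs every $R(\sigma,\nu)$ with $\sigma\le\omega_1$ and $\nu<\omega_1$. By Lemma~\ref{lem-stable}(a), a clopen neighborhood of the end-point $\seq{\omega_1,\omega_1}$ is the sum of a copy of $\triangle$ and finitely many such rectangles.
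\end{proof}

\begin{theorem}\label{thm-types}
Let $\beta\le\alpha$ and $\alpha\ge\omega_1$. Then $N(\alpha,\beta)=|\alpha|$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\beta<\omega^2$;
\item[\rm(ii)] $\alpha<\omega_1\cdot\omega^2$;
\item[\rm(iii)] $\beta<\omega^\omega$ and $\alpha<\omega_1\cdot\omega^\omega$.
\end{enumerate}
In all other cases,
$$N(\alpha,\beta)=
\begin{cases}
2^{\aleph_0}&\text{if }\alpha<\omega_1^2,\\
|\alpha|^{|\beta|}&\text{if }\alpha\ge\omega_1^2.
\end{cases}$$
\end{theorem}

\begin{proof}
Let $\cQ$ consist of $\triangle$ and the rectangles $R(\sigma,\nu)$ with $\sigma,\nu\le\alpha$. By Lemma~\ref{lem-stable}(b) it is a wqo. An initial segment of $\cQ$ is determined by the finitely many minimal elements of its complement, so there are at most $|\alpha|$ of them. Let $X=\IS(P)$ be one of the spaces being counted. Its non-singular points have types in $\cQ$.

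\medskip\noindent
{\bf Cases (i)--(iii).} Ordinal spaces already give $|\alpha|$ different ranks, so only the upper bound needs proof. In cases (i) and (ii) we claim that all but finitely many points of $X$ have types in $\cQ$, and that the exceptions are singular and have countable character.

In case (i) there are finitely many limit ordinals $\le\beta$, all of cofinality $\omega$, and the claim follows from Lemma~\ref{lem-local}. In case (ii), Lemma~\ref{lem-triangle} applies to a point unless one of its coordinates is $\omega_1\cdot\omega\cdot k$ with $0<k<\omega$. Finitely many of these ordinals are $\le\alpha$, and they have cofinality $\omega$. So the claim follows again from Lemma~\ref{lem-local}.

By Lemma~\ref{lem-stable}(c), each exceptional point has a type $[\cD]$ with $\cD\in\IS(\cQ)$. Thus $X$ is a finite sum of types from a fixed set of size at most $|\alpha|$, and $N(\alpha,\beta)\le|\alpha|$.

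In case (iii), the product $(\alpha+1)\times(\beta+1)$ has rank less than $\omega_1+\omega$, and so has $X$. By Theorem~\ref{thm-rank} there are only $\aleph_1$ such spaces.

\medskip\noindent
{\bf Upper bounds in the other cases.} The order of $P$ is determined by the types of the two chains and by two cuts in $P_0$ for each element of $P_1$. Hence $N(\alpha,\beta)\le|\alpha|^{|\beta|}$.

Suppose $\alpha<\omega_1^2$. An ordinal below $\omega_1^2$ of uncountable cofinality has the form $\gamma+\omega_1$. So Lemma~\ref{lem-triangle} applies to every singular point of uncountable character. By Lemma~\ref{lem-generate} we get $X\in\cQ^*$ and $N(\alpha,\beta)\le2^{\aleph_0}$.

\medskip\noindent
{\bf Lower bounds in the other cases.} Now $\beta\ge\omega^2$ and $\alpha\ge\omega_1\cdot\omega^2$, and either $\beta\ge\omega^\omega$ or $\alpha\ge\omega_1\cdot\omega^\omega$.

Suppose $\beta\ge\omega^\omega$. For an infinite set $A$ of positive integers, the poset
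$$\sum_{n\in A}\ \sum_{k<\omega}\ (\omega_1\uplus\omega^n)$$
is covered by chains of types $\omega_1\cdot\omega^2$ and $\omega^\omega$. Its space is an $\omega^2$-sum of a point and of rectangles $R(\omega_1,n)$. Inside these rectangles, all points of uncountable rank have uncountable character. So the uncountable ranks of points of countable character are $\omega_1+n+1$ for $n\in A$, and $\omega_1+\omega$. The space therefore determines $A$, and $N(\alpha,\beta)\ge2^{\aleph_0}$.

Next, for $A\subseteq[\omega_1,\rho)$ consider $\sum_{\sigma\in A}M_\sigma$. By Lemma~\ref{lem-marker}(a), its space determines $A$. Its two chains have types
$$\sum_{\sigma\in A}\omega^{\sigma+1}\le\omega^\rho\qquad\text{and}\qquad\omega\cdot\otp(A).$$
If $\alpha\ge\omega_1\cdot\omega^\omega$, then $\rho=\omega_1+\omega$ gives $N(\alpha,\beta)\ge2^{\aleph_0}$.

Finally, suppose $\alpha\ge\omega_1^2$. Put $\kappa=|\alpha|$, $\mu=|\beta|$ and $\rho=\omega_1+\kappa$. In ordinal arithmetic, $\omega^\rho=\omega_1\cdot\kappa\le\alpha$ and $\omega\cdot\mu\le\beta$. So it suffices to show that $\kappa$ has $\kappa^\mu$ subsets of order type at most $\mu$; from here on, powers are cardinal powers. Let $\lambda\ge\mu$ be the least cardinal with $\lambda^\mu=\kappa^\mu$. If $\lambda=\mu$, take all subsets of $\mu$. Otherwise $\nu^\mu<\lambda$ for all $\nu<\lambda$. By \cite[Theorem 5.20]{J}, either $\lambda^\mu=\lambda$, or $\cf\lambda\le\mu$ and $\lambda^\mu=\lambda^{\cf\lambda}$. In the first case take singletons. In the second take the subsets of $\lambda$ of type $\cf\lambda$. There are $\lambda^{\cf\lambda}$ of these, since a sequence $\seq{x_\xi:\xi<\cf\lambda}$ in $\lambda$ is determined by the set of ordinal sums $\sum_{\xi<\eta}(x_\xi+1)$, $\eta<\cf\lambda$.
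\end{proof}

\begin{corollary}
Let $\alpha\ge\omega_1$. The number of topological types of closed sublattices of $(\alpha+1)^2$ is $\aleph_1$ if $\alpha<\omega_1\cdot\omega^2$, is $2^{\aleph_0}$ if $\omega_1\cdot\omega^2\le\alpha<\omega_1^2$, and is $2^{|\alpha|}$ if $\alpha\ge\omega_1^2$.
\end{corollary}

\section{Retracts of nearly ordinal spaces}\label{sec-bqo}

Write $X\le Y$ if $X$ is homeomorphic to a retract of $Y$. In this section we show that the large families constructed above cannot be made into antichains for this quasi-order.

We recall what we need about better quasi-orderings. Let $Q$ be a quasi-order and let $A\subseteq\omega$ be infinite. An {\it array} is a map $f\colon[A]^\omega\to Q$ with countable range and Borel fibers. It is {\it bad} if $f(S)\not\le f(S\setminus\{\min S\})$ for all $S$. The quasi-order is a {\it better quasi-ordering} if it has no bad array. In that case every sequence $\seq{q_n:n<\omega}$ has $q_m\le q_n$ for some $m<n$. We use the Galvin--Prikry theorem \cite{GP} and two theorems of Nash-Williams \cite{NW}, in the form given in \cite{S}. Below, $A'$ denotes an infinite subset of $A$.
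\begin{enumerate}
\item[(B1)] For every finite Borel partition of $[A]^\omega$, some $[A']^\omega$ lies in one piece.
\item[(B2)] Let $<'$ be a well founded strict partial order on $Q$ contained in $\le$. If there is a bad array, then there is a bad array $f$, on some $[A]^\omega$, which is {\it minimal}: no bad array $f'$ on any $[A']^\omega$ satisfies $f'(S)<'f(S)$ for all $S$.
\item[(B3)] For well ordered sequences from $Q$, put $s\le t$ if there is a strictly increasing $g$ with $s_\xi\le t_{g(\xi)}$ for all $\xi$. If $f$ is a bad array of such sequences on $[A]^\omega$, then there is a bad array $f'\colon[A']^\omega\to Q$ such that $f'(S)$ is always a term of $f(S)$.
\end{enumerate}
By (B1), a bad array in a finite product has a restriction which is bad in one coordinate. There is no bad array of ordinals, and hence none of ordinal spaces, since $\gamma+1$ is a retract of $\gamma'+1$ for $\gamma\le\gamma'$.

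\begin{lemma}\label{lem-mono}
Let $X$ be a $\lambda$-sum with blocks $B_\xi$ and let $X'$ be a $\mu$-sum with blocks $B'_\eta$. Suppose that $g\colon\lambda^\circ\to\mu^\circ$ is strictly increasing and $B_\xi\le B'_{g(\xi)}$ for all $\xi$. Then $X\le X'$. The same holds for triangular sums, provided that also $U_\xi\le U'_{g(\xi)}$ and $V_\xi\le V'_{g(\xi)}$.
\end{lemma}

\begin{proof}
Taking suprema at limits, extend $g$ to a continuous strictly increasing map $G\colon\lambda+1\to\mu+1$. It sends limit ordinals to limit ordinals. Put
$$H(\eta)=\min\bigl(\setof{\xi}{\eta\le G(\xi)}\cup\{\lambda\}\bigr).$$
Then $H\colon\mu+1\to\lambda+1$ is continuous and monotone, and $H\circ G$ is the identity.

For ordinary sums we define $e\colon X\to X'$ lying over $G$ and $r\colon X'\to X$ lying over $H$. On $B_\xi$, let $e$ be the given embedding into $B'_{g(\xi)}$. For $\xi\in\lambda^\circ$, the part of $X'$ over $H^{-1}(\xi)$ is clopen and has $B'_{g(\xi)}$ as a clopen subset. Let $r$ be the given left inverse of $e$ on $B'_{g(\xi)}$, and a constant map into $B_\xi$ on the rest of that part. The remaining values of $e$ and $r$ lie in one-point fibers and are forced. Both maps are continuous by $(\star)$, and $r\circ e$ is the identity.

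For triangular sums, the previous paragraph gives maps $e_U,r_U$ and $e_V,r_V$ for the two sides. We define $e$ over $G\times G$ and $r$ over $H\times H$. Off the diagonal, let $e=e_U\times e_V$. On the open subset of $X'$ which $(H\times H)\circ\pi'$ sends off the diagonal, let $r=r_U\times r_V$. For $\xi\in\lambda^\circ$, define $e$ on $B_\xi$, and $r$ on the clopen preimage of $\seq{\xi,\xi}$, as before. The remaining values are again forced, both maps are continuous by $(\star)$, and $r\circ e$ is the identity.
\end{proof}

\begin{theorem}\label{thm-bqo}
The nearly ordinal spaces are better quasi-ordered by $\le$.
\end{theorem}

\begin{proof}
Let $\cC_0$ be the class of rectangles. For $\gamma>0$, let $\cC_\gamma$ consist of the sums and triangular sums, of any length, whose blocks lie in $\bigcup_{\gamma'<\gamma}\cC_{\gamma'}$. Let $\cC$ be the union of these classes.

Every nonempty clopen subset $K$ of a nearly ordinal space belongs to $\cC$, by induction on $\rk(K)$. Indeed, by Lemma~\ref{lem-local}, the points of largest rank have pairwise disjoint clopen neighborhoods in $K$, each of which is a rectangle, or a sum or triangular sum with blocks of smaller rank. The rest of $K$ is empty or has smaller rank.

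So it suffices to show that $\cC$ has no bad array. As arrays have countable range, we may restrict attention to spaces of bounded cardinality. For $X\in\cC$ let $c(X)$ be the least $\gamma$ with $X\in\cC_\gamma$. If $c(X)>0$, fix a presentation of $X$ whose blocks have smaller values of $c$. Put $Y<'X$ if $Y\le X$ and $c(Y)<c(X)$. A nonempty clopen subset is a retract, so $B<'X$ for every block $B$ of $X$.

Suppose there is a bad array, and take a minimal one $f$ by (B2). By (B1) we may assume that its values are all rectangles, or are all presented as sums, or are all presented as triangular sums. The first case is impossible, since it would give a bad array of pairs of ordinals.

In the other two cases, Lemma~\ref{lem-mono} shows that the sequences of blocks, or of triples, presenting the spaces $f(S)$ form a bad array. By (B3) we get a bad array of blocks, or of triples. A bad array of triples has a restriction which is bad in one coordinate. This must be the third, because the first two take values in ordinal spaces. In both cases we obtain a bad array $f'$ such that $f'(S)$ is always a block of $f(S)$. This contradicts the minimality of $f$.
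\end{proof}

\begin{corollary}
For every sequence $\seq{\mathbb B_n:n<\omega}$ of nearly ordinal algebras there are $m<n$ such that $\mathbb B_m$ is isomorphic both to a subalgebra and to a quotient of $\mathbb B_n$.
\end{corollary}

\end{document}
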